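\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}

\title{A short proof of the quantitative translations for viscosity approximation methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kohlenbach and Pinto proved that, in hyperbolic spaces, rates of metastability for Browder-type sequences and for Halpern iterations can be converted into rates for their viscosity versions with a Rakotch map. We give a short proof of both theorems, with exactly the same bounds. It rests on one metric induction, common to the two schemes, which produces a point that is almost fixed by a long block of contractions. No version of Xu's lemma is invoked. We also show that, if the bounds are allowed to change, the same conclusions follow directly by shrinking a ball around the viscosity iterates.
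\end{abstract}

\section{Introduction}

This note concerns iteration schemes for a sequence $(S_n)$ of nonexpansive self-maps of a bounded convex subset $C$ of a hyperbolic space. For an anchor $u\in C$, the $(S_n)$-Browder sequence and the $(S_n)$-Halpern iteration are given by
\begin{align}
y_n(u)&=(1-\alpha_n)S_n(y_n(u))\oplus\alpha_nu,\label{SnB}\\
w_{n+1}(u)&=(1-\alpha_n)S_n(w_n(u))\oplus\alpha_nu,\qquad w_0(u)=u.\label{SnH}
\end{align}
For a single map in Hilbert space they go back to Browder \cite{Browder} and Halpern \cite{Halpern}. Moudafi \cite{Moudafi} let the anchor move with the iteration by means of a contraction $\phi:C\to C$, and Xu \cite{Xu04} carried his results over to uniformly smooth Banach spaces. The resulting viscosity schemes are
\begin{align}
x_n&=(1-\alpha_n)S_n(x_n)\oplus\alpha_n\phi(x_n),\label{VSnB}\\
x_{n+1}&=(1-\alpha_n)S_n(x_n)\oplus\alpha_n\phi(x_n),\qquad x_0\in C.\label{VSnH}
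\end{align}

Suzuki \cite{Suzuki} discovered that, in Banach spaces, these schemes converge as soon as \eqref{SnB}, respectively \eqref{SnH}, converges for every anchor (with $\sum\alpha_n=\infty$ in the second case). Here $\phi$ may be any Meir-Keeler contraction \cite{MeirKeeler}. Song and Liu \cite{SongLiu} obtained similar results for weak contractions.

By proof mining \cite{Koh08}, Kohlenbach and Pinto turned Suzuki's results into explicit transformations of rates of metastability, valid in hyperbolic spaces \cite[Theorems 3.6 and 3.11]{KP}. Their method has recently been applied by Firmino and Leu\c{s}tean \cite{FL}. We know of no other proof of these two theorems.

In \cite{KP} the two schemes are treated separately. Each proof constructs a finite sequence of points, shows by contradiction that some two consecutive ones are close, and compares $(x_n)$ with the anchored sequence belonging to that pair. The Halpern case also needs a product estimate relating two anchored iterations, an initial waiting period, and a quantitative form of Xu's lemma \cite{Xu02}, which is used inside a further proof by contradiction.

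In section 3 we prove both theorems with unchanged hypotheses, conclusions and bounds. In either scheme, the maps $G_n=y_n\circ\phi$ or $G_n=w_n\circ\phi$ contract at least as well as $\phi$. We ask for \emph{one point that is almost fixed by all $G_i$ with $i$ in a long interval}. This property reproduces itself, with a smaller error, when the point is replaced by one of its images. So a single induction (Proposition \ref{common}) serves both schemes, and there is no pair of points to search for and no series of errors to sum. The Browder theorem then follows from a triangle inequality, and the Halpern theorem from a recursion with two cases.

Several ideas are borrowed. The comparison with a fixed anchor is Suzuki's. The successive choice of anchors and counterfunctions, which the bounds encode, comes from \cite{KP}, and our two cases in the Halpern proof correspond to the last two stages of the proof there. Proposition \ref{common} is a finitary relative of the stability of fixed points under pointwise convergence of contractions, due to Bonsall \cite{Bonsall} (see also Nadler \cite{Nadler}).

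The final section 4 is not needed for the above. There we run the induction on the distance to the viscosity iterates themselves. This gives the same conclusions for both schemes in one step, with different explicit bounds.

\section{Preliminaries}

\subsection{Hyperbolic spaces and Rakotch maps}

We use hyperbolic spaces $(X,d,W)$ in the sense of \cite{Koh05} and write $(1-\lambda)x\oplus\lambda y$ for $W(x,y,\lambda)$. The only axiom on $W$ that we need is
\begin{equation}\label{W4}\tag{W4}
d\big((1-\lambda)x\oplus\lambda u,\,(1-\lambda)y\oplus\lambda v\big)\le(1-\lambda)d(x,y)+\lambda d(u,v).
\end{equation}
Throughout, $C\subseteq X$ is nonempty and convex (closed under $W$), its diameter is at most $b\in\N^*$, and the maps $S_n:C\to C$ are nonexpansive. Moreover, $\phi:C\to C$ is a Rakotch map \cite{Rakotch} with modulus $\delta:(0,\infty)\to(0,1)$, that is,
\[
\forall t>0\ \forall x,y\in C\ \big(d(x,y)\ge t\to d(\phi(x),\phi(y))\le(1-\delta(t))\,d(x,y)\big).
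\]
The theorems of \cite{KP} are stated for a Meir-Keeler contraction equipped with such a modulus, and we use only the modulus. Taking $t=d(x,y)$ shows that $\phi$ is nonexpansive. Hence, for all $t>0$ and $x,y\in C$,
\begin{equation}\label{R}\tag{R}
d(\phi(x),\phi(y))\le\max\{t,\,(1-\delta(t))\,d(x,y)\}.
\end{equation}

\begin{lemma}\label{radii}
Let $t>0$, $q=1-\delta(t)$ and $0<\eta\le t\delta(t)/2$. Put
\[
r_m=\eta+\frac t2+\max\left\{\frac t2,\,q^mb\right\}.
\]
If $x,y\in C$ and $d(x,y)\le r_m$, then $d(\phi(x),\phi(y))\le r_{m+1}-\eta$.
\end{lemma}

\begin{proof}
Since $q(\eta+t/2)\le\eta+qt/2\le t/2$, we have $qr_m\le r_{m+1}-\eta$. Also $t\le r_{m+1}-\eta$. Now apply \eqref{R}.
\end{proof}

Note that $r_0\ge b$, and that $r_m=t+\eta$ once $q^mb\le t/2$.

\subsection{Quantitative notions}

As in \cite{KP}, $\lceil x\rceil$ is the least element of $\N=\{0,1,\dots\}$ that is $\ge x$. Intervals of indices consist of integers. For $f:\N\to\N$ we write
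\[
I(f,n):=[n,\max\{n,f(n)\}].
\]
A rate of metastability (see \cite{Koh08,Tao}) for $(x_n)$ is a function $\varphi$ with
\[
\forall\eps>0\ \forall f:\N\to\N\ \exists n\le\varphi(\eps,f)\ \forall i,j\in[n,f(n)]\ \big(d(x_i,x_j)\le\eps\big).
\]
A sequence with such a rate is Cauchy.

For $(\alpha_n)\subset[0,1]$, a rate of divergence is a function $A:\N\to\N$ with $\sum_{j=0}^{A(k)}\alpha_j\ge k$ for all $k$. For $\kappa\in(0,1]$, $p,L\in\N$ and $n=A(\lceil(p+L)/\kappa\rceil)+1$, we have the standard estimate
\begin{equation}\label{wait}
n\ge p\qquad\text{and}\qquad\prod_{j=p}^{n-1}(1-\kappa\alpha_j)\le e^{-L}.
\end{equation}
Indeed, $n\ge\sum_{j<n}\alpha_j\ge(p+L)/\kappa\ge p$, so $\kappa\sum_{j=p}^{n-1}\alpha_j\ge p+L-\kappa p\ge L$, and $1-x\le e^{-x}$.

\section{Viscosity approximation methods}

\subsection{Stability conditions}

In the \emph{Browder case}, $(\alpha_n)\subset(0,1]$, the sequence $(x_n)$ satisfies \eqref{VSnB}, and $Q_n(u):=y_n(u)$. As in \cite{KP}, the implicitly defined points of $C$ are taken as given. In the \emph{Halpern case}, $(\alpha_n)\subset[0,1]$, the sequence $(x_n)$ satisfies \eqref{VSnH}, and $Q_n(u):=w_n(u)$. In both cases we put
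\[
G_n(z):=Q_n(\phi(z)).
\]
The hypothesis of the theorems is a function $\theta$, nondecreasing in its last argument, such that for every $u\in C$
\begin{equation}\label{S}\tag{S}
\begin{split}
\forall\eta>0\ \forall f:\N\to\N\ &\forall N\in\N\ \exists n\in[N,\theta(\eta,f,N)]\\
&\forall i,j\in[n,f(n)]\ \big(d(Q_i(u),Q_j(u))\le\eta\big).
\end{split}
\end{equation}
This is condition B[$S_n$], respectively H[$S_n$], of \cite{KP}. For such an $n$ we have $d(Q_i(u),Q_n(u))\le\eta$ for all $i\in I(f,n)$.

\begin{lemma}\label{compare}
For all $v,z\in C$ and $i\in\N$,
\begin{equation}\label{G}\tag{G}
d(G_i(v),G_i(z))\le d(\phi(v),\phi(z)).
\end{equation}
Moreover, the numbers $a_i=d(x_i,G_i(z))$ satisfy, in the Browder and in the Halpern case respectively,
\begin{align}
a_i&\le d(\phi(x_i),\phi(z)),\label{B}\tag{B}\\
a_{i+1}&\le(1-\alpha_i)a_i+\alpha_i\,d(\phi(x_i),\phi(z)).\label{H}\tag{H}
\end{align}
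\end{lemma}

\begin{proof}
By \eqref{W4}, for $x,y,u,u'\in C$ the distance between $(1-\alpha_i)S_i(x)\oplus\alpha_iu$ and $(1-\alpha_i)S_i(y)\oplus\alpha_iu'$ is at most $(1-\alpha_i)d(x,y)+\alpha_id(u,u')$. In the Browder case this gives \eqref{G} and \eqref{B}, after rearranging and dividing by $\alpha_i$. In the Halpern case it gives \eqref{H} directly, and \eqref{G} by induction on $i$, starting from $G_0=\phi$.
\end{proof}

\subsection{Common approximate fixed points}

The next result uses nothing about the maps $G_i$ except \eqref{G} and \eqref{S}.

\begin{proposition}\label{common}
Let $t>0$, $0<\eta\le t\delta(t)/2$, and let $M\in\N$ be such that $(1-\delta(t))^Mb\le t/2$. Suppose that $f_0,\dots,f_M:\N\to\N$ and $\Psi_0,\dots,\Psi_{M+1}\in\N$ satisfy
\begin{align*}
f_{m+1}(p)&\ge\theta(\eta,f_m,p)&&(m<M,\ p\in\N),\\
\Psi_{m+1}&=\theta(\eta,f_{M-m},\Psi_m)&&(m\le M).
\end{align*}
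Then there are $k\in[\Psi_0,\Psi_{M+1}]$ and $z\in C$ with
\[
\forall i\in I(f_0,k)\ \big(d(G_i(z),z)\le t+\eta\big).
\]
\end{proposition}

\begin{proof}
Put $f_{M+1}(p)=\theta(\eta,f_M,p)$ and take $r_m$ from Lemma \ref{radii}. We show by induction on $m\le M+1$ that
\[
\exists k\in[\Psi_0,\Psi_m]\ \exists z\in C\ \forall i\in I(f_{M+1-m},k)\ \big(d(G_i(z),z)\le r_m\big).
\]
For $m=M+1$ this is the assertion. For $m=0$ it holds because $r_0\ge b$.

Let $p$ and $v$ be witnesses for some $m\le M$. Condition \eqref{S}, with anchor $\phi(v)$, gives $k\in[p,\theta(\eta,f_{M-m},p)]$ such that the point $z:=G_k(v)$ satisfies
\[
d(G_i(v),z)\le\eta\qquad\text{for all }i\in I(f_{M-m},k).
\]
By monotonicity, $k\le\Psi_{m+1}$. Also $p\le k\le f_{M+1-m}(p)$, so the induction hypothesis at $i=k$ yields $d(z,v)\le r_m$. By \eqref{G} and Lemma \ref{radii}, for all $i\in I(f_{M-m},k)$,
\[
d(G_i(z),z)\le d(\phi(z),\phi(v))+d(G_i(v),z)\le r_{m+1}.\qedhere
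\]
\end{proof}

\subsection{Browder-viscosity}

\begin{theorem}[{\cite[Theorem 3.6]{KP}}]\label{Browder}
In the Browder case, let $\theta$ be as in \eqref{S}. Given $\eps>0$, $f:\N\to\N$ and $N\in\N$, set $\Psi(\eps,f,N)=\Psi_{M+1}$, where
\begin{gather*}
\teps=\frac{\eps\,\delta(\eps/2)}4,\qquad \eps_0=\frac{\teps\,\delta(\teps)}2,\qquad M=\left\lceil\log_{1-\delta(\teps)}\frac{\teps}{2b}\right\rceil,\\
f_0=f,\qquad f_{m+1}(p)=\max\{f(p),\,\theta(\eps_0,f_m,p)\},\\
\Psi_0=N,\qquad\Psi_{m+1}=\theta(\eps_0,f_{M-m},\Psi_m).
\end{gather*}
Then there are $n\in[N,\Psi(\eps,f,N)]$ and $z\in C$ with
\[
d(z,y_n(\phi(z)))\le\eps\qquad\text{and}\qquad\forall i\in[n,f(n)]\ \left(d(x_i,z)\le\frac\eps2\right).
\]
Consequently $(x_n)$ has the rate of metastability $\Psi(\eps,f,0)$.
\end{theorem}

\begin{proof}
Put $\kappa=\delta(\eps/2)$. Proposition \ref{common}, with $t=\teps$ and $\eta=\eps_0$, gives $n\in[N,\Psi_{M+1}]$ and $z\in C$ such that $d(G_i(z),z)\le2\teps=\kappa\eps/2$ for all $i\in I(f,n)$. Taking $i=n$ gives the first claim. If $i\in[n,f(n)]$ and $d(x_i,z)\ge\eps/2$, then by \eqref{B}
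\[
d(x_i,z)\le d(\phi(x_i),\phi(z))+d(G_i(z),z)\le(1-\kappa)\,d(x_i,z)+\kappa\eps/2,
\]
that is, $d(x_i,z)\le\eps/2$.
\end{proof}

\subsection{Halpern-viscosity}

\begin{theorem}[{\cite[Theorem 3.11]{KP}}]\label{Halpern}
In the Halpern case, let $\theta$ be as in \eqref{S} and let $A$ be a nondecreasing rate of divergence for $\sum\alpha_n$. Given $\eps>0$, $f:\N\to\N$ and $N\in\N$, set $\Psi(\eps,f,N)=\sigma(\Psi_{M+1})$, where
\begin{gather*}
\sigma(p)=A\left(\left\lceil\frac{p+\lceil\ln(6b/\eps)\rceil}{\delta(\eps/3)}\right\rceil\right)+1,\\
\teps=\frac{2\eps\,\delta(\eps/3)}{15},\qquad \eps_0=\frac{\teps\,\delta(\teps)}4,\qquad M=\left\lceil\log_{1-\delta(\teps)/2}\frac{\teps}{2b}\right\rceil,\\
f_0(p)=\max\{f(\sigma(p)),\,\sigma(p)\},\qquad f_{m+1}(p)=\max\{f_0(p),\,\theta(\eps_0,f_m,p)\},\\
\Psi_0=\max\{N,A(1)+1\},\qquad\Psi_{m+1}=\theta(\eps_0,f_{M-m},\Psi_m).
\end{gather*}
Then there are $n\in[N,\Psi(\eps,f,N)]$, $k\in[N,n]$ and $z\in C$ with
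\[
d(z,w_k(\phi(z)))\le\eps\qquad\text{and}\qquad\forall i\in[n,f(n)]\ \left(d(x_i,z)\le\frac\eps2\right).
\]
Consequently $(x_n)$ has the rate of metastability $\Psi(\eps,f,0)$.
\end{theorem}

The number $\sigma(p)$ is $\sigma_1[\widetilde A_\eps,b](\eps/3,p)$ of \cite{KP}, written out.

\begin{proof}
Put $s=\eps/3$ and $\kappa=\delta(s)$, so that $\teps+\eps_0\le\frac54\teps=\kappa s/2$. Proposition \ref{common}, with $t=\teps$ and $\eta=\eps_0$, gives $k\in[N,\Psi_{M+1}]$ and $z\in C$ such that the points $w_i:=w_i(\phi(z))$ satisfy
\[
d(w_i,z)\le\kappa s/2\qquad\text{for all }i\in I(f_0,k).
\]
Taking $i=k$ gives the first claim. Let $n=\sigma(k)$. By \eqref{wait} and the monotonicity of $A$ we have $k\le n\le\Psi(\eps,f,N)$, and so $[n,f(n)]\subseteq I(f_0,k)$.

Write $a_i=d(x_i,w_i)$ and let $i\in I(f_0,k)$.
\begin{itemize}
\item If $a_i\le s$, then $d(x_i,z)\le(1+\kappa)s$. So $d(\phi(x_i),\phi(z))\le s$ by \eqref{R}, and \eqref{H} gives $a_{i+1}\le s$.
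\item If $a_i>s$, then $d(\phi(x_i),\phi(z))\le d(\phi(x_i),\phi(w_i))+d(w_i,z)\le(1-\kappa)a_i+\kappa s/2$, and \eqref{H} gives $a_{i+1}-s/2\le(1-\kappa\alpha_i)(a_i-s/2)$.
\end{itemize}
Since $a_k\le b$, induction on $i\in I(f_0,k)$ yields
\[
a_i\le\max\bigg\{s,\ \frac s2+b\prod_{j=k}^{i-1}(1-\kappa\alpha_j)\bigg\}.
\]
For $i\in[n,f(n)]$ the product is at most $\eps/(6b)=s/(2b)$, by \eqref{wait}. Hence $a_i\le s$ and $d(x_i,z)\le s+\kappa s/2\le\eps/2$.
\end{proof}

\begin{remark}
The proofs do not use all features of the bounds. In both theorems one may take $f_{m+1}(p)=\theta(\eps_0,f_m,p)$. In Theorem \ref{Halpern} one may also take $\Psi_0=N$ and use the base $1-\delta(\teps)$ in the definition of $M$.
\end{remark}

\begin{remark}
As observed in \cite{KP}, the point $z$ identifies the limit. Let $C$ be complete, $x=\lim x_n$ and $P(u)=\lim Q_n(u)$. With $f(n)=n$, either theorem gives $n\ge k\ge N$ and $z\in C$ such that
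\[
d(x,G_k(x))\le2d(x,z)+d(z,G_k(z))\le2d(x,x_n)+2\eps.
\]
Letting $N\to\infty$ and then $\eps\to0$, we get $x=P(\phi(x))$. By \eqref{G} and the Rakotch condition, $P\circ\phi$ has no other fixed point.
\end{remark}

\section{Rates from shrinking balls}

If one does not insist on the particular bounds of \cite{KP}, Proposition \ref{common} can be bypassed as well. The idea is that if $(x_i)$ stays in a ball around $v$ for long enough, then it stays for a while in a smaller ball around some $G_n(v)$.

\begin{theorem}\label{balls}
Assume the hypotheses of Theorem \ref{Browder} or of Theorem \ref{Halpern}. Given $\eps>0$, put
\[
t=\frac\eps3,\qquad\eta=\frac{t\,\delta(t)}4,\qquad M=\left\lceil\log_{1-\delta(t)}\frac t{2b}\right\rceil.
\]
Let $\tau(p)=p$ in the Browder case and $\tau(p)=A(p+\lceil\ln(b/\eta)\rceil)+1$ in the Halpern case. For $f:\N\to\N$ and $N\in\N$ define
\begin{gather*}
f^*(p)=\max\{j,\,f(j)\;:\;j\le\theta(\eta,f,\tau(p))\},\\
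\Theta_0(f,N)=N,\qquad\Theta_{m+1}(f,N)=\theta\big(\eta,f,\tau(\Theta_m(f^*,N))\big).
\end{gather*}
Then there are $n\in[N,\Theta_{M+1}(f,N)]$ and $z\in C$ with
\[
d(z,G_n(z))\le\eps\qquad\text{and}\qquad\forall i\in[n,f(n)]\ \left(d(x_i,z)\le\frac\eps2\right).
\]
\end{theorem}

\begin{proof}
Take $r_m$ from Lemma \ref{radii}, with $2\eta$ in place of $\eta$. We show by induction on $m$ that
\[
\forall f\ \exists n\in[N,\Theta_m(f,N)]\ \exists z\in C\ \forall i\in I(f,n)\ \big(d(x_i,z)\le r_m\big).
\]
The case $m=0$ holds because $r_0\ge b$. Let $p$ and $v$ be witnesses for $m$ and $f^*$. Then $d(\phi(x_i),\phi(v))\le R:=r_{m+1}-2\eta$ for $i\in I(f^*,p)$. Hence
\[
a_i:=d(x_i,G_i(v))\le R+\eta\qquad\text{for all }i\in[\tau(p),f^*(p)].
\]
In the Browder case this follows from \eqref{B}. In the Halpern case \eqref{H} gives $a_{i+1}-R\le(1-\alpha_i)(a_i-R)$ on $I(f^*,p)$, and we use $a_p\le b$ and \eqref{wait} with $\kappa=1$.

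By \eqref{S} there is $n\in[\tau(p),\theta(\eta,f,\tau(p))]$ such that $z:=G_n(v)$ satisfies $d(G_i(v),z)\le\eta$ for $i\in I(f,n)$. Then $N\le n\le\Theta_{m+1}(f,N)$ by monotonicity, and $I(f,n)\subseteq[\tau(p),f^*(p)]$. So $d(x_i,z)\le R+2\eta=r_{m+1}$ on $I(f,n)$, which completes the induction.

In the step from $M$ to $M+1$ both radii equal $t+2\eta\le\eps/2$. This gives the second claim, and also
\[
d(z,G_n(z))=d(G_n(v),G_n(z))\le d(v,z)\le d(v,x_n)+d(x_n,z)\le\eps.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{balls} evaluates $\delta$ only at $\eps/3$, whereas the bounds of section 3 compose $\delta$ with itself. For $\delta(t)=t/(1+t)$, say, it calls $\theta$ with an accuracy of order $\eps^2$ instead of $\eps^4$. On the other hand, its counterfunctions have to cover whole intervals, and the waiting time $\tau$ is spent in every round. We therefore do not claim that $\Theta_{M+1}\le\Psi$ in general.
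\end{remark}

\end{document}
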